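\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Pt}{\widetilde{\mathbb P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bb}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A trichotomy and critical tails]{A trichotomy and critical tails for superprocesses in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study super-Brownian motion on $\R^d$, $d\ge1$, started from Lebesgue measure, in a Gaussian environment that is white in time with spatial covariance $\kappa q(x-y)$. The profile $q$ is any nonnegative continuous correlation function vanishing at infinity. Local extinction is exponentially fast exactly when $\kappa>\kappa_c$, where $b_*\le\kappa_c\le\frac d2b_*$ and $b_*$ is the Hardy constant of $q$. If $q$ has finite Green potential, then $\kappa_c>b_*$ and the process persists for all $\kappa\le\kappa_c$. If $b_*=0$, it becomes locally extinct for all $\kappa>0$. In every other case, including inverse-square decay for $d\ge3$, the extinction--persistence dichotomy fails: for small $\kappa$ the process tends to zero in probability, yet almost surely charges every ball at arbitrarily large times. In the first case we also show that the equilibrium at $\kappa_c$ has tails of exact order $u^{-1-2/d}$, whatever the profile.
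\end{abstract}

\maketitle

\section{Introduction}

Mytnik~\cite{Myt} obtained super-Brownian motion in a random environment as a limit of particle systems whose offspring laws fluctuate in space and time. We take an environment with spatial covariance $\kappa q(x-y)$, start the process $X$ from Lebesgue measure $m$, and ask what is left in a fixed ball at large times. The process \emph{persists} if $X_t$ converges in law to a random measure with mean $m$. It becomes \emph{locally extinct} if almost surely each ball is empty from some time on.

Mytnik and Xiong~\cite{MX} proved local extinction when $q(x)\ge c(1\wedge|x|^{-\alpha})$ with $\alpha<2$. At $\alpha=2$ they obtained convergence to zero in probability. Chen, Ren and Zhao~\cite{CRZ} proved persistence when $d\ge3$ and the Green potential of $\kappa q$ is small, and local extinction when $q$ is smooth and $\kappa$ is large. In Remark~1.6(ii) they conjectured a dichotomy for general covariances, with local extinction whenever the Green potential exceeds a critical value. Hong, Xiong and Xu~\cite[Theorem~2.1]{HXX} settled the case
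\begin{equation}\label{eq:family}
 q(x)=(1+|x|^2)^{-\alpha/2}
\end{equation}
with $d\ge3$ and $\alpha>2$. They found $\kappa_c\in(0,\infty)$ such that the process persists for $\kappa\le\kappa_c$ and becomes locally extinct, with exponential tails, for $\kappa>\kappa_c$.

We determine all nonnegative continuous profiles vanishing at infinity for which such a dichotomy holds. The conclusions of \cite[Theorem~2.1]{HXX} are valid whenever the Green potential of $q$ is finite, with no assumption of smoothness, monotonicity, strict positivity or rate of decay. When the potential is infinite, the answer depends on whether $q$ satisfies a Hardy inequality. If it does not, there is local extinction at every $\kappa>0$. If it does, neither alternative occurs at small $\kappa$. In particular, the result of \cite{MX} at $\alpha=2$ cannot be improved to local extinction, and an infinite Green potential does not force local extinction. We also locate $\kappa_c$ up to a factor $d/2$ and find the tail of the critical equilibrium. These two results go beyond \cite{HXX} for the family \eqref{eq:family} itself.

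As in \cite{HXX}, the proofs pass through the Brownian polymer of Rovira and Tindel~\cite{RT}, studied for long-range correlations by Lacoin~\cite{Lac}. For inverse-square profiles and certain product profiles, Cao, Rang and Wu~\cite{CRW} showed that this polymer has strong disorder but zero free energy at small $\kappa$, using Hardy-type inequalities for the second fact. Those statements do not decide whether the superprocess returns to a ball.

For lattice polymers in i.i.d.\ environments, the role of the exponent $1+2/d$ was discovered by Junk~\cite{J1,J2}. Junk and Lacoin~\cite{JL1,JL2,JL3} proved that the transition is sharp and that the critical partition function has tails of order $u^{-1-2/d}$. We adapt several of their ideas. Here the exponent turns out to be unaffected by long-range correlations, and it passes to the superprocess through a two-sided comparison of Laplace transforms. Hypercontractivity was applied to polymer moment exponents in \cite{J2}; we use it to obtain $\kappa_c\le\frac d2b_*$.

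The strict inequality $b_*<\kappa_c$ rests on Birkner's size-biasing~\cite{Bir}, as do its lattice counterparts \cite{BS,BT} and the proof in \cite{HXX}. The latter constructs an exact renewal process and quotes results on pinning models. We instead apply the fractional-moment and coarse-graining methods of \cite{DGLT,GLT} directly to the diffusion. Other borrowed arguments are credited where they appear.

\section{Preliminaries and main results}

Throughout, $d\ge1$ and
\begin{equation}\label{eq:q}
 q:\R^d\to[0,1]\text{ is continuous and positive definite},\quad q(0)=1,\quad \lim_{|x|\to\infty}q(x)=0.
\end{equation}
The environment is the centered Gaussian field with $\E[W(s,x)W(t,y)]=(s\wedge t)q(x-y)$, and $(\cF_t)$ is its filtration. We take $\kappa>0$; the case $\kappa=0$ is classical~\cite{Daw}.

Let $\gamma_t$ denote both the centered Gaussian law with covariance $tI$ and its density, with $\gamma_0=\delta_0$. Put $P_tf=\gamma_t*f$, $\nu P_t=\gamma_t*\nu$ and $\Bb_r=B(0,r)$. Let $B$ be a standard Brownian motion and $D$ the difference of two independent copies, which has generator $\Delta$. Define
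\[
 S_tf(x)=S^\kappa_tf(x)=E_x^D\bigl[e^{\kappa\int_0^tq(D_s)ds}f(D_t)\bigr],\qquad G=\int_0^\infty P_{2t}\,dt.
\]
The Green potential $Gq(0)$ is infinite if $d\le2$, and is a multiple of $\int q(x)|x|^{2-d}dx$ if $d\ge3$. The Hardy constant of $q$ is
\[
 b_*=\inf\Bigl\{\int|\nabla\varphi|^2:\ \varphi\in C_c^\infty(\R^d),\ \int q\varphi^2=1\Bigr\}<\infty .
\]
It vanishes for $d\le2$. We write $a\asymp b$ when $a/b$ lies between two positive constants.

We use the following facts, which hold for any bounded covariance; see \cite{MX} and \cite[Section~1, Proposition~4.1 and the appendices]{CRZ}. The superprocess is a continuous Markov process on the tempered measures, with law $\Pp_\mu$ when $X_0=\mu$. It satisfies $\E_\mu X_t(f)=\mu(P_tf)$ and
\begin{equation}\label{eq:dual}
 \E_\mu e^{-X_t(f)}=\E e^{-\mu(u_t^f)},\qquad
 du^f_t=\tfrac12\bigl(\Delta u^f_t-(u^f_t)^2\bigr)dt+\sqrt\kappa\,u^f_t\,dW_t,\quad u^f_0=f.
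\end{equation}
Moreover $0\le u^f\le v^f$, where $v^f$ solves the same equation without the quadratic term. These facts extend by monotone approximation from $C_c^+$ to the class $\mathcal G$ of continuous functions with $0\le f\le C\gamma_a$ for some $C,a>0$.

For a finite measure $\nu$, the polymer mass at time $t$ is
\[
 M_t^\nu(A)=\int\nu(dx)\,E_x^B\Bigl[e^{\sqrt\kappa\int_0^tW(ds,B_s)-\kappa t/2}\one_A(B_t)\Bigr].
\]
Write $Z_t^\nu=M_t^\nu(\R^d)$ and $Z_t=Z_t^{\delta_0}$. If $\nu=f\,dx$ we write $Z^f_t$; in that case $M^\nu_t$ has density $v^f_t$. For $p\ge1$, set
\begin{equation}\label{eq:kc}
 \Lambda_\kappa(p)=\lim_{t\to\infty}\frac1t\log\E Z_t^p,\qquad p_d=1+\frac2d,\qquad
 \kappa_c=\sup\{\kappa\ge0:\Lambda_\kappa(p_d)=0\}.
\end{equation}
Finally, let $L_r=\sup\{t\ge0:X_t(\Bb_r)>0\}$ be the last time at which $\Bb_r$ is charged.

\begin{theorem}[The trichotomy]\label{main}
Assume \eqref{eq:q} and let $X_0=m$. Then
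\[
 b_*\le\kappa_c\le\tfrac d2\,b_* .
\]
If $\kappa>\kappa_c$, there is $c>0$ such that $\Pp_m(L_r>t)\le C_re^{-ct}$ for all $r,t>0$. If $0<\kappa\le\kappa_c$, then $t^{-1}\log\Pp_m(L_r>t)\to0$ for all $r>0$. Moreover, exactly one of the following cases occurs.
\begin{enumerate}
\item $Gq(0)<\infty$. Then $1/Gq(0)\le b_*<\kappa_c$. For $0<\kappa\le\kappa_c$, $X_t$ converges in law to a distribution $\pi_\kappa$ with mean measure $m$. The martingale $Z$ is uniformly integrable if and only if $\kappa\le\kappa_c$.
\item $b_*=0$. Then $\kappa_c=0$, so local extinction holds for every $\kappa>0$.
\item $Gq(0)=\infty$ and $b_*>0$. Then $X_t(f)\to0$ in probability for all $\kappa>0$ and $f\in C_c^+$. However, if $0<\kappa<8(d-2)b_*/d^2$, then
\begin{equation}\label{eq:return}
 \limsup_{T\to\infty}\frac1T\int_T^{2T}X_t(f)\,dt\ge m(f)\quad\text{a.s.},\qquad f\in C_c^+ .
\end{equation}
In particular, almost surely every ball is charged at arbitrarily large times.
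\end{enumerate}
\end{theorem}

Thus the dichotomy holds for all $\kappa>0$ if and only if $q$ is not in case (3). For $d\ge3$, the profile \eqref{eq:family} falls in cases (1), (2) and (3) when $\alpha>2$, $0<\alpha<2$ and $\alpha=2$, respectively. At $\alpha=2$, Hardy's inequality and scaling give $b_*=(d-2)^2/4$. In dimension three this profile therefore has no local extinction for $\kappa<2/9$, and exponentially fast local extinction for $\kappa>3/8$. We do not decide whether local extinction holds in case (3) when $8(d-2)b_*/d^2\le\kappa\le\kappa_c$.

\begin{theorem}[Tails of the equilibrium]\label{tails}
Assume \eqref{eq:q} and $Gq(0)<\infty$. For each $\kappa\in(b_*,\kappa_c]$ there is $p_\kappa<2$ such that, for every nonzero $f\in C_c^+$,
\[
 \pi_\kappa\{\mu:\mu(f)>u\}\asymp u^{-p_\kappa}\qquad\text{as }u\to\infty .
\]
The exponent satisfies
\[
 p_\kappa\ge1+\frac{2\kappa_c}{d\kappa},\qquad p_{\kappa_c}=1+\frac2d .
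\]
\end{theorem}

\medskip
\noindent\textbf{Proof strategy and key estimates.}
Let $\Upsilon(x)=e^{-x}-1+x$. Section~\ref{sec:bridge} shows that
\begin{equation}\label{eq:bridge}
 \E_m\Upsilon(\lambda X_t(f))\asymp\E\Upsilon(\lambda Z_t)
\end{equation}
uniformly in $t$ and in small $\lambda$. This transfers both uniform integrability and tail estimates from the polymer to the superprocess. Section~\ref{sec:threshold} proves, for every profile, that $\E Z_t^{1/2}$ decays exponentially if and only if $\Lambda_\kappa(p_d)>0$. Section~\ref{sec:extinction} deduces the extinction statements and treats case (3).

Section~\ref{sec:critical} concerns finite Green potential. We show there that $\kappa_c>b_*$, and that for $\kappa>b_*$ subexponential growth of a moment implies a tail bound uniform in time. Together these give persistence at $\kappa_c$. The critical exponent is identified by showing that a bounded moment of order greater than $p_d$ remains bounded when $\kappa$ is slightly increased.

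\section{A two-sided comparison with the linear equation}\label{sec:bridge}

\subsection{The polymer and its initial measure}
Put $Q(\mu)=\iint q(x-y)\mu(dx)\mu(dy)$. We recall four standard properties.

\smallskip
(P1) The process $M^\nu$ is weakly continuous and strong Markov. Its mass $Z^\nu$ is a positive continuous martingale with $d[Z^\nu]_t=\kappa Q(M_t^\nu)dt$.

(P2) For bounded $g$,
\[
 \E\iint g(x-y)M^\nu_t(dx)M^{\nu'}_t(dy)=\iint S_tg(x-y)\,\nu(dx)\nu'(dy).
\]
Also, for integers $k\ge1$, the $k$th moment of $M_t^\nu(g)$, $g\ge0$, is at most $e^{\kappa k(k-1)t/2}$ times the $k$th power of its mean.

(P3) Averaging over the noise in a time interval replaces the evolution in that interval by the heat semigroup. Hence $\E\Phi(Z^\nu_{s+t})\ge\E\Phi(Z_t^{\nu P_s})$ for convex $\Phi$. Similarly, writing $\sqrt{\kappa'}W=\sqrt\kappa W_1+\sqrt{\kappa'-\kappa}W_2$ and averaging over $W_2$ shows that $\E\Phi(Z^\nu_t)$ is nondecreasing in $\kappa$.

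(P4) Let $\nu$ be a probability measure and $d\Pt=Z_t^\nu\,d\Pp$. By the Cameron--Martin formula, the noise on $[0,t]$ under $\Pt$ has the law of $W(ds,x)+\sqrt\kappa\,q(x-B_s)ds$. Here the \emph{spine} $B$ is an independent Brownian motion with $B_0\sim\nu$. For every event $A$, Cauchy--Schwarz gives
\begin{equation}\label{eq:test}
 \E(Z_t^\nu)^{1/2}\le\Pp(A)^{1/2}+\Pt(A^c)^{1/2}.
\end{equation}

Partition $\R^d$ into congruent cubes $\square$ so small that $q(x-y)\ge1/2$ within each. Then $\sum_\square\mu(\square)^2\le2Q(\mu)$, and consequently
\begin{equation}\label{eq:Q}
 \iint\gamma_2(x-y)\mu(dx)\mu(dy)\le CQ(\mu),\qquad \sup_x\mu(B(x,r))^2\le C_rQ(\mu).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\Phi\ge0$ be convex and nondecreasing, and let $\nu$ be a finite measure.
\begin{enumerate}
\item $\E\Phi(Z_t^\nu)\le\E\Phi(\nu(\R^d)Z_t)$.
\item Suppose that $\Phi(ax)\le a^3\Phi(x)$ for $a\ge1$, and that $\nu\ge\delta m$ on a ball of radius $\delta$. Then $\E\Phi(Z_t)\le C\,\E\Phi(Z^\nu_t)$ with $C=C(d,\kappa,\delta)$.
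\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Jensen's inequality and stationarity. For (2), condition on the noise after time $1$. The conditional mean $Y$ of $Z_{t+1}$ has the law of $Z_t^{\gamma_1}$, and the conditional third moment is at most $e^{3\kappa}Y^3$. Since $\Phi(z)\le\Phi(Y)(1+(z/Y)^3)$, we get
\[
 \E\Phi(Z_t)\le\E\Phi(Z_{t+1})\le(1+e^{3\kappa})\,\E\Phi(Z_t^{\gamma_1}).
\]
Now $\gamma_1$ is at most a constant $A\ge1$ times a mixture of translates of $\nu$. Convexity and stationarity give $\E\Phi(Z_t^{\gamma_1})\le A^3\E\Phi(Z_t^\nu)$.
\end{proof}

The lemma applies to $x^p$ for $1\le p\le3$. It also applies to $\Upsilon(\lambda x)$, because $\Upsilon(x)/x^2$ is decreasing.

\subsection{Laplace transforms}
The next estimate is a quantitative form of the identity in \cite[Theorem~3.2]{HXX}. The time delay used in its proof comes from \cite[Lemma~3.1]{HXX}.

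\begin{proposition}\label{prop:bridge}
For nonzero $f\in C_c^+$, relation \eqref{eq:bridge} holds uniformly in $t\ge0$ and $0<\lambda\le1/m(f)$.
\end{proposition}

\begin{proof}
Write $u=u^{\lambda f}$, $v=v^f$ and $N_t=\int u_t\le\lambda Z_t^f$. By (P2), $Z^f_t$ is square integrable and $\E\|v_s\|_2^2\le e^{\kappa s}\|f\|_2^2$. We may therefore integrate the mild form of \eqref{eq:dual} in space, which shows that $N_t+\frac12\int_0^t\|u_s\|_2^2ds$ is a continuous martingale. Hence
\begin{equation}\label{eq:identity}
 \E_m\Upsilon(\lambda X_t(f))=\E e^{-N_t}-1+\lambda m(f)=\E\Upsilon(N_t)+\frac12\E\int_0^t\|u_s\|_2^2\,ds .
\end{equation}
This identity holds for all $f\in\mathcal G$ and $\lambda>0$. Its middle expression is at least $\E\Upsilon(\lambda Z_t^f)$, while $\E\Upsilon(N_t)\le\E\Upsilon(\lambda Z_t^f)$. By Lemma~\ref{lem:compare}, it remains to bound the last integral by $C\,\E\Upsilon(\lambda Z^f_t)$.

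Let $\tau$ be the hitting time of $1/\lambda$ by $Z^f$. Put $\tau'=(\tau+1)\wedge t$ and $e_t=\E(\lambda Z^f_{\tau\wedge t})^2\ge\lambda^2m(f)^2$. Optional stopping gives
\[
 \frac12\E\int_{\tau'}^t\|u_s\|_2^2ds=\E[N_{\tau'}-N_t]\le\lambda\E[Z^f_{\tau'};\tau\le t]=\Pp(\tau\le t)\le e_t .
\]
By (P2) and \eqref{eq:Q}, $\E[\|v_{s+1}\|_2^2\mid\cF_s]\le CQ(v_s)$. Therefore, by (P1),
\[
 \E\int_0^{\tau'}\|u_s\|_2^2ds\le C\lambda^2+C\lambda^2\,\E\int_0^{\tau\wedge t}Q(v_s)\,ds\le Ce_t .
\]
Finally, $x^2\le3\Upsilon(x)$ on $[0,1]$ and $\Upsilon(\lambda Z^f)$ is a submartingale. Thus $e_t\le3\E\Upsilon(\lambda Z_t^f)$.
\end{proof}

\begin{proposition}\label{prop:persist}
If $\sup_t\E Z_t^p<\infty$ for some $p\in(1,2]$, then $X_t$ converges in law to a distribution $\pi_\kappa$ with mean measure $m$. For nonzero $f\in C_c^+$ and $0<\lambda\le1/m(f)$,
\[
 \int\Upsilon(\lambda\mu(f))\,\pi_\kappa(d\mu)\asymp\sup_t\E\Upsilon(\lambda Z_t).
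\]
\end{proposition}

\begin{proof}
The nonnegative supermartingale $N_t$ converges, so the Laplace functionals of $X_t$ converge. Since $\E_mX_t=m$, the laws are tight, and a limit $\pi_\kappa$ exists. As $\Upsilon(x)\le x^p$, Proposition~\ref{prop:bridge} gives $\sup_t\E_m\Upsilon(\lambda X_t(f))=o(\lambda)$ as $\lambda\downarrow0$. Since $\Upsilon(x)\ge x/2$ for $x\ge2$, the family $(X_t(f))_t$ is uniformly integrable. We can thus pass to the limit in its mean and in \eqref{eq:bridge}, whose right side increases with $t$.
\end{proof}

\section{The moment of order $1+2/d$ determines the threshold}\label{sec:threshold}

By Lemma~\ref{lem:compare}(1), $t\mapsto\E Z_t^p$ is submultiplicative. The limit in \eqref{eq:kc} therefore exists, and $\E Z_t^p\ge e^{\Lambda_\kappa(p)t}$. The function $\Lambda_\kappa$ is finite, nonnegative and convex, with $\Lambda_\kappa(1)=0$. In particular it is nondecreasing, and continuous on $(1,\infty)$.

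Fix $\varepsilon_d\in(0,1)$ such that
\[
 (2e)^{d/4}\sum_{z\in\Z^d}\min\bigl\{\varepsilon_d,\gamma_3(z+[0,1)^d)^{1/2}\bigr\}\le\tfrac12 .
\]

\begin{theorem}\label{thm:sharp}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda_\kappa(p_d)>0$.
\item[(b)] $\E(Z_n^{\gamma_{2n}})^{1/2}<\varepsilon_d$ for some real $n>0$.
\item[(c)] There is $c>0$ such that $\E(Z_t^{\gamma_a})^{1/2}\le C_ae^{-ct}$ for all $a,t\ge0$.
\item[(d)] $\kappa>\kappa_c$.
\end{enumerate}
\end{theorem}

The step from (a) to (b) is the size-bias test of \cite{JL1}, carried out on the diffusive scale. Finite-volume criteria such as (b) go back to \cite{CV}; see \cite{BCT} for a diffusive version in dimension two.

\begin{proof}
\emph{(a) implies (b).} Choose $1<p<p'<p_d$ with $\Lambda_\kappa(p)>0$, and choose $c_0>0$ with $c_0(p-1)<\Lambda_\kappa(p)$. Let $\nu_z$ be the uniform law on $z+[0,1)^d$, and put $Y=Z_s^{\nu_0}$. By Lemma~\ref{lem:compare},
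\[
 ce^{\Lambda_\kappa(p)s}\le\E Y^p=(p-1)\int_0^\infty u^{p-2}\,\E[Y;Y>u]\,du .
\]
If $\E[Y;Y>u]\le u^{1-p'}$ for all $u\ge e^{c_0s}$, the right side is at most $e^{c_0(p-1)s}+C$. Hence, for every large $s$, there is $u\ge e^{c_0s}$ with
\[
 \varrho:=\E[Y;Y>u]\ge u^{1-p'}.
\]

For $A\ge1$, set $N=\lceil A/\varrho\rceil$, $n=N(s+1)$ and $t_j=j(s+1)+1$. Let $E_{j,z}$ be the event that the polymer started from $\nu_z$ at time $t_j$ has mass greater than $u$ at time $t_j+s$. Let $E$ be the union of these events over $0\le j<N$ and $z\in\Z^d$ with $|z|\le A\sqrt n$. Since $\Pp(E_{j,z})\le\varrho/u$,
\[
 \Pp(E)\le C_An^{d/2}/u\le C_A(s+1)^{d/2}u^{(p'-1)d/2-1}.
\]
This tends to zero as $s\to\infty$, because $p'<p_d$ and $u\ge e^{c_0s}$.

Now apply (P4) with horizon $n$ and $\nu=\gamma_{2n}$. Let $z_j$ be such that $B_{t_j-1}\in z_j+[0,1)^d$. Given the spine and the noise up to time $t_j-1$, the law of $B_{t_j}$ is at least $c_d\nu_{z_j}$. The conditional probability of $E_{j,z_j}$ is therefore at least $c_d\varrho$. It follows that
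\[
 \Pt(E^c)\le(1-c_d\varrho)^N+P\Bigl(\sup_{t\le n}|B_t|>A\sqrt n-\sqrt d\Bigr)\le e^{-c_dA}+CA^{-2}.
\]
Taking first $A$ and then $s$ large in \eqref{eq:test} proves (b).

\emph{(b) implies (c).} Put $\phi(t)=\E(Z_t^{\gamma_{2n}})^{1/2}$, a nonincreasing function, and $\square_z=\sqrt n(z+[0,1)^d)$. For $x\in\square_z$ we have $\gamma_n(\cdot-x)\le(2e)^{d/2}\gamma_{2n}(\cdot-\sqrt nz)$. By (P3) and subadditivity of the square root, every finite $\nu$ satisfies
\begin{equation}\label{eq:cells}
 \E(Z_{n+t}^\nu)^{1/2}\le(2e)^{d/4}\,\phi(t)\sum_z\nu(\square_z)^{1/2}.
\end{equation}
Apply this conditionally with $\nu=M_n^{\gamma_{2n}}$, for which $\E\nu(\square_z)^{1/2}\le\min\{\phi(n),\gamma_{3n}(\square_z)^{1/2}\}$. The choice of $\varepsilon_d$ gives $\phi(t+2n)\le\phi(t)/2$. Taking $\nu=\gamma_a$ in \eqref{eq:cells} now proves (c).

\emph{(c) implies (a).} H\"older's inequality gives $1=\E Z_t\le(\E Z_t^{1/2})^\beta(\E Z_t^{p_d})^{1-\beta}$ for some $\beta\in(0,1)$ depending only on $d$.

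Finally, the left side of (b) is continuous and nonincreasing in $\kappa$, and equals $1$ at $\kappa=0$. The set of $\kappa$ satisfying (a)--(c) is thus an open half-line or empty. By \eqref{eq:kc} it equals $(\kappa_c,\infty)$.
\end{proof}

Splitting the noise as in (P3) shows that, for $\kappa\le\kappa'$, the variable $Z_t$ at $\kappa$ is the image of $Z_t$ at $\kappa'$ under the Ornstein--Uhlenbeck operator with correlation $\sqrt{\kappa/\kappa'}$. Nelson's theorem~\cite{Nel} says that this operator contracts $L^p$ into $L^r$ when $\kappa(r-1)\le\kappa'(p-1)$. Hence
\begin{equation}\label{eq:nelson}
 \Lambda_{\kappa'}(p)=0,\quad\kappa\le\kappa'\quad\Longrightarrow\quad\Lambda_\kappa\bigl(1+(p-1)\kappa'/\kappa\bigr)=0 .
\end{equation}

\begin{proposition}\label{prop:bounds}
We have $\Lambda_\kappa(2)=0$ if and only if $\kappa\le b_*$. Moreover, $b_*\le\kappa_c\le\frac d2b_*$.
\end{proposition}

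\begin{proof}
By (P2), $\E Z_t^2=S_t1(0)$. If $\kappa>b_*$, the spectral theorem gives $\varphi\in C_c^\infty$ and $c>0$ with $\ip\varphi{S_t\varphi}\ge e^{ct}$. Then $S_{t+1}1(0)\ge\ip{\gamma_2}{S_t1}\ge c'e^{ct}$. If $\kappa\le b_*$, then $S_t$ is a contraction on $L^2$. For $t\ge1$ and a large constant $A$,
\[
 S_t1(0)\le e^\kappa\ip{\gamma_2}{S_{t-1}\one_{\Bb_{At}}}+e^{\kappa t}P_0^D(|D_t|\ge At)\le Ct^{d/2}.
\]
This proves the first assertion. For $d=1$ we have $p_d>2$, so $\kappa_c=0=b_*$. For $d\ge2$ we have $p_d\le2$, so $\kappa_c\ge b_*$. If $\Lambda_{\kappa'}(p_d)=0$, then \eqref{eq:nelson} gives $\Lambda_{2\kappa'/d}(2)=0$, whence $\kappa'\le\frac d2b_*$.
\end{proof}

\section{Local extinction and its failure}\label{sec:extinction}

\subsection{The last time at which a ball is charged}

\begin{proposition}\label{prop:ext}
If $\kappa>\kappa_c$, then $\Pp_m(L_r>t)\le C_re^{-ct}$ with $c>0$ independent of $r$. If $0<\kappa\le\kappa_c$, then $t^{-1}\log\Pp_m(L_r>t)\to0$.
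\end{proposition}

\begin{proof}
Choose $f\in C_c^+$ with $\{f>0\}=\Bb_r$. Let $\Pp^0$ denote the law of classical super-Brownian motion. For $g\in\mathcal G$, let $w^g$ solve $\partial_tw=\frac12(\Delta w-w^2)$ with $w_0=g$. By Jensen's inequality, $\E u^g$ is a subsolution of this equation, so $\E u^g\le w^g$. Another application of Jensen's inequality in \eqref{eq:dual} gives $\E_\mu e^{-X_t(g)}\ge e^{-\mu(w_t^g)}$. By the Markov property and induction,
\[
 \E_\mu e^{-\lambda\sum_iX_{t_i}(f)}\ge\E^0_\mu e^{-\lambda\sum_iX_{t_i}(f)}
\]
for any finite set of times. Let $\lambda\to\infty$, and let the times exhaust the rationals in $[1,2]$. Writing $H=\{X_s(f)=0\text{ for all }s\in[1,2]\}$ and using path continuity, we obtain
\[
 \Pp_\mu(H)\ge\Pp^0_\mu(H)=e^{-\mu(\vartheta)},\qquad\vartheta(x)=-\log\Pp^0_{\delta_x}(H).
\]
The classical process started from $\delta_x$ is extinct at time $1$ with probability $e^{-2}$, so $\vartheta\le2$. The classical hitting estimate gives $\vartheta(x)\le Ce^{-|x|^2/16}$ for large $|x|$; see \cite[Theorem~3.3]{DIP}, or the deterministic bound in the proof of \cite[Lemma~5.3]{HXX}. Thus $\vartheta\le C_r\gamma_8$. The Markov property at time $n$, \eqref{eq:dual} and $u\le v$ give
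\[
 \Pp_m\bigl(X_s(f)>0\text{ for some }s\in[n+1,n+2]\bigr)\le\E\bigl[1-e^{-C_rZ_n^{\gamma_8}}\bigr]\le C_r^{1/2}\,\E(Z_n^{\gamma_8})^{1/2}.
\]
For $\kappa>\kappa_c$, apply Theorem~\ref{thm:sharp}(c) and sum over $n$.

For $\kappa\le\kappa_c$, put $p=p_d\wedge2$, so that $\Lambda_\kappa(p)=0$. By Proposition~\ref{prop:bridge},
\[
 \Pp_m(X_t(f)>0)\ge\E_m\bigl[1-e^{-\lambda X_t(f)}\bigr]\ge\lambda m(f)-C\lambda^p\,\E Z_t^p .
\]
With $\lambda=e^{-\varepsilon t}$, this is at least $e^{-\varepsilon t}m(f)/2$ for large $t$. As $\varepsilon>0$ is arbitrary, the second assertion follows.
\end{proof}

\subsection{Infinite Green potential}
The next proof uses a linear test of the environment, as in \cite{Lac}. For inverse-square and product profiles, the corresponding polymer statement is in \cite{CRW}.

\begin{proposition}\label{prop:weak}
If $Gq(0)=\infty$, then $X_t(f)\to0$ in probability for all $\kappa>0$ and $f\in C_c^+$.
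\end{proposition}

\begin{proof}
Since $f\le C\gamma_1$, it suffices by \eqref{eq:dual} to prove that $\E(Z_t^{\gamma_1})^{1/2}\to0$. The variable $T=\int_0^t\int\gamma_{1+s}(x)W(ds,x)\,dx$ is centered Gaussian with variance
\[
 \sigma^2=\int_0^tP_{2(1+s)}q(0)\,ds\longrightarrow\infty.
\]
Under (P4) with $\nu=\gamma_1$, it is shifted by $\sqrt\kappa\int_0^tP_{1+s}q(B_s)\,ds$.

We have $\gamma_r(x-y)\ge2^{-d/2}e^{-|x|^2/r}\gamma_{r/2}(y)$, and $P_rq(0)$ is nonincreasing in $r$ by positive definiteness. Hence $P_rq(x)\ge2^{-d/2}e^{-|x|^2/r}P_{2r}q(0)$. By Jensen's inequality the shift is at least
\[
 2^{-d/2}\sqrt\kappa\,\sigma^2e^{-\zeta},\qquad\text{where}\quad\zeta=\frac1{\sigma^2}\int_0^tP_{2(1+s)}q(0)\frac{|B_s|^2}{1+s}\,ds .
\]
The variable $\zeta$ has mean $d$. Thus $A=\{T\ge\sigma^{3/2}\}$ satisfies $\Pp(A)\to0$ and $\Pt(A)\to1$, and \eqref{eq:test} applies.
\end{proof}

\begin{proposition}\label{prop:return}
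If $d\ge3$ and $0<\kappa<8(d-2)b_*/d^2$, then \eqref{eq:return} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: second moments.} Let $f\in\mathcal G$. The martingale in the proof of Proposition~\ref{prop:bridge} shows that $\E\|v_s^f-u_s^{\lambda f}/\lambda\|_1=O(\lambda)$. Multiply \eqref{eq:identity} by $2/\lambda^2$ and let $\lambda\downarrow0$. Monotone convergence on the left and dominated convergence on the right give
\[
 \E_mX_t(f)^2=\E(Z_t^f)^2+\E\int_0^t\|v_s^f\|_2^2\,ds.
\]
Write $\check g(x)=g(-x)$. Polarization and (P2) yield, for $f,g\in\mathcal G$,
\begin{equation}\label{eq:second}
 \E_m[X_t(f)X_t(g)]=\ip{f*\check g}{S_t1}+\int_0^tS_s(f*\check g)(0)\,ds .
\end{equation}
Now fix $f\in C_c^+$ and $T\ge1$. Put
\[
 Y_T=\frac1T\int_T^{2T}X_t(f)\,dt,\qquad F=f*\check f,\qquad F_T=\int_0^TP_rF\,dr.
\]
The Markov property gives $\E_m[X_s(f)X_{s+r}(f)]=\E_m[X_s(f)X_s(P_rf)]$. Therefore
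\begin{equation}\label{eq:YT}
 \E_mY_T^2\le\frac2T\Bigl(\ip{F_T}{S_{2T}1}+\int_0^{2T}S_sF_T(0)\,ds\Bigr).
\end{equation}

\emph{Step 2: the right side of \eqref{eq:YT} is bounded.} For $1<p<\infty$ and $w_t=S_t^\kappa w_0\ge0$,
\[
 \frac1p\frac d{dt}\|w_t\|_p^p=-\frac{4(p-1)}{p^2}\|\nabla w_t^{p/2}\|_2^2+\kappa\int qw_t^p .
\]
So $S_t^\kappa$ is a contraction on $L^p$ if $\kappa\le4(p-1)b_*/p^2$. At $p=d/(d-2)$ this bound equals $8(d-2)b_*/d^2$. We can thus choose $a>1$ and $1<p_1<d/(d-2)<p_2$ such that $S^{a\kappa}_t$, and hence $S^\kappa_t$, is a contraction on both $L^{p_1}$ and $L^{p_2}$. With $p'$ the conjugate exponent, $\|P_rF\|_p\le C(1+r)^{-d/(2p')}$. It follows that
\[
 \|F_T\|_\infty+\|F_T\|_{p_2}\le C,\qquad\|F_T\|_{p_1}\le CT^{1-d/(2p_1')}.
\]
For $s\ge1$ we get $S_sF_T(0)\le e^\kappa\|\gamma_2\|_{p_2'}\|F_T\|_{p_2}\le C$. For $s\le1$ the same bound follows from the supremum norm.

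Let $\square_z=\sqrt T(z+[0,1)^d)$. H\"older's inequality in the Feynman--Kac formula gives
\[
 \ip{F_T}{S_{2T}^\kappa\one_{\square_z}}\le\ip{F_T}{S_{2T}^{a\kappa}\one_{\square_z}}^{1/a}\ip{F_T}{P_{4T}\one_{\square_z}}^{1-1/a}.
\]
By symmetry of the semigroup, the first pairing on the right is at most $\|F_T\|_{p_1}T^{d/(2p_1')}\le CT$. The second is at most $CTe^{-c|z|^2}$. Summing over $z$ gives $\ip{F_T}{S_{2T}1}\le CT$. Hence $\sup_{T\ge1}\E_mY_T^2<\infty$.

\emph{Step 3: an almost sure statement.} Fix $s$. The conditional mean of $X_{s+r}(f)$ given $(X_t)_{t\le s}$ is $X_s(P_rf)$. It has mean $m(f)$ and, by \eqref{eq:second}, variance
\[
 \ip{P_{2r}F}{S_s1-1}+\int_0^sS_tP_{2r}F(0)\,dt .
\]
This tends to zero as $r\to\infty$, because $S_s1-1$ vanishes at infinity. Thus $\E_m[Y_T;A]\to m(f)\Pp_m(A)$ for every event $A$ determined by a bounded time interval. By Step 2, the same holds for every $A\in\sigma(X_t:t\ge0)$.

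Take $A=\{\limsup_TY_T\le m(f)-\varepsilon\}$. Uniform integrability of $(Y_T)$ gives $m(f)\Pp_m(A)\le(m(f)-\varepsilon)\Pp_m(A)$, so $\Pp_m(A)=0$.
\end{proof}

\section{Critical persistence and critical tails}\label{sec:critical}

Until the proofs of the main theorems, we assume that $Gq(0)<\infty$. In particular, $d\ge3$ and $p_d<2$.

\subsection{The ground state and the far field}

\begin{lemma}\label{lem:ground}
We have $Gq\in C_0(\R^d)$ and $b_*\ge1/Gq(0)$. There is a strictly positive $\psi\in C_0(\R^d)$ with $\psi=b_*G(q\psi)$.

For every $\kappa_1$ there are $R\ge1$ and $C$ such that, for $\kappa\le\kappa_1$, the semigroup $U_t=U_t^\kappa$ of $\Delta+\kappa q\one_{\Bb_R^c}$ satisfies
\begin{equation}\label{eq:far}
 U_tf\le(2P_{2t}f^2)^{1/2},\qquad\|U_tf\|_\infty\le Ct^{-d/2}\|f\|_1,\qquad\int_0^\infty U_tf\,dt\le2Gf
\end{equation}
for all $f\ge0$.
\end{lemma}

\begin{proof}
Positive definiteness gives $P_tq\le P_tq(0)$. Hence $\|Gq\|_\infty=Gq(0)$, and
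\[
 \|G(q\one_{\Bb_R^c})\|_\infty\le T\sup_{|x|\ge R}q(x)+\int_T^\infty P_{2t}q(0)\,dt .
\]
The left side thus tends to zero as $R\to\infty$, and $Gq\in C_0$.

For $V\ge0$, Schur's test gives $\int V\varphi^2\le\|GV\|_\infty\int|\nabla\varphi|^2$. This proves $b_*\ge1/Gq(0)$. Applied to $q\one_{\Bb_R^c}$ and combined with Rellich's theorem, it also shows that $\dot H^1(\R^d)$ embeds compactly in $L^2(q\,dx)$. The infimum defining $b_*$ is therefore attained at some $\psi\ge0$ in $\dot H^1\subset L^{2d/(d-2)}$, and $-\Delta\psi=b_*q\psi$. Local elliptic estimates for bounded potentials give $\psi\in C_0$. Letting $t\to\infty$ in $\psi-P_{2t}\psi=b_*\int_0^tP_{2s}(q\psi)ds$ yields $\psi=b_*G(q\psi)>0$.

Choose $R$ so that $V=\kappa_1q\one_{\Bb_R^c}$ satisfies $\|GV\|_\infty\le2^{-d}$. Khasminskii's lemma gives $E_x^De^{2\int_0^\infty V(D_s)ds}\le2$, and Cauchy--Schwarz gives the first bound in \eqref{eq:far}. In particular $\|U_t\|_{2\to\infty}\le Ct^{-d/4}$, and symmetry gives the second bound. For the third, use $G(x,y)G(y,z)\le2^{d-2}G(x,z)(G(x,y)+G(y,z))$. It implies $GVG\le G/2$ as kernels, so $\sum_{n\ge0}(GV)^nG\le2G$.
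\end{proof}

\subsection{The tail of the polymer mass}
The next lemma adapts the localization argument of \cite{JL1,JL2}. Its auxiliary function is a variant of the one in \cite[Lemma~4.2]{HXX}, chosen to give an exact supermartingale.

\begin{lemma}\label{lem:tail}
Let $\kappa>b_*$, $1<p<2$ and $\Lambda_\kappa(p)=0$. Then $\Pp(\sup_tZ_t\ge u)\le Cu^{-p}$ for all $u>0$.
\end{lemma}

\begin{proof}
Put $h=2\kappa Gq-A\psi\in C_0$ and $g=1+h$. Then
\[
 (\Delta+\kappa q)g=q\bigl[-\kappa+2\kappa^2Gq-A(\kappa-b_*)\psi\bigr].
\]
This is nonpositive for large $A$, since $Gq\in C_0$ and $\psi>0$. Hence $S_tg\le g$. Write $M_t=M_t^{\delta_0}$. By (P2),
\[
 \Gamma_t=\iint g(x-y)M_t(dx)M_t(dy)
\]
is a continuous supermartingale. Define
\[
 J_t=Z_t^{-2}\iint|h(x-y)|\,M_t(dx)M_t(dy).
\]
If $J_t\le1/2$, then $Z_t^2/2\le\Gamma_t\le3Z_t^2/2$. Choose $r$ with $|h|\le1/4$ outside $\Bb_r$. If $J_t\ge1/2$, then some ball of radius $r$ has $M_t$-mass at least $Z_t/(8\|h\|_\infty)$.

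We first prove that
\begin{equation}\label{eq:local}
 \Pp(J_t\ge1/2\text{ and }Z_t\ge u\text{ for some }t)\le Cu^{-p}.
\end{equation}
Let $\tau$ be the first such time, and put $a_t=\E Z_t^p$. On $\{\tau<\infty\}$, the measure $M_\tau P_1$ is at least $cu\,m$ on some unit ball. By (P3) and Lemma~\ref{lem:compare}(2), $\E[Z_{\tau+t+1}^p\mid\cF_\tau]\ge cu^pa_t$ on this event. Since $Z^p$ is a submartingale,
\[
 a_{t+T+1}\ge cu^pa_t\,\Pp(\tau\le T).
\]
As $\Lambda_\kappa(p)=0$, we have $\liminf_{t\to\infty}a_{t+T+1}/a_t=1$. Letting $T\to\infty$ proves \eqref{eq:local}.

For $u\ge1$, let $\tau_u$ be the hitting time of $u$ by $Z$, and put $\rho(u)=\Pp(\tau_u<\infty)$. Fix $K>1$. Let $\sigma$ be the first time $t\ge\tau_u$ at which $J_t\ge1/2$ or $Z_t\in\{u/K,Ku\}$. If $Z$ reaches $Ku$, then $\sigma<\infty$ and one of three things happens.
\begin{itemize}
\item $Z_\sigma=Ku$. Then $J\le1/2$ on $[\tau_u,\sigma]$. By optional stopping of $\Gamma$, this has conditional probability at most $3K^{-2}$ given $\cF_{\tau_u}$.
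\item $Z_\sigma=u/K$, and $Z$ later reaches $Ku$. By the maximal inequality, this has conditional probability at most $K^{-2}$.
\item $J_\sigma\ge1/2$ and $Z_\sigma\ge u/K$. This is covered by \eqref{eq:local}.
\end{itemize}
Hence $\rho(Ku)\le4K^{-2}\rho(u)+CK^pu^{-p}$. Choose $K$ with $4K^{p-2}\le1/2$. Iteration then shows that $K^{jp}\rho(K^j)$ is bounded in $j$.
\end{proof}

For $b_*<\kappa\le\kappa_c$, define
\[
 p_\kappa=\max\{p\ge1:\Lambda_\kappa(p)=0\}.
\]
By Theorem~\ref{thm:sharp} and Proposition~\ref{prop:bounds}, $p_d\le p_\kappa<2$.

\begin{proposition}\label{prop:twosided}
For $b_*<\kappa\le\kappa_c$, we have $\sup_t\E\Upsilon(\lambda Z_t)\asymp\lambda^{p_\kappa}$ on $0<\lambda\le1$.
\end{proposition}

\begin{proof}
For any $Y\ge0$,
\begin{equation}\label{eq:layer}
 \E\Upsilon(\lambda Y)=\int_0^\infty(1-e^{-y})\,\Pp(Y>y/\lambda)\,dy .
\end{equation}
The upper bound thus follows from Lemma~\ref{lem:tail}.

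For $u\ge1$, let $a(u)$ be the supremum, over probability measures $\nu$, of the probability that $Z^\nu$ hits $u$. The strong Markov property gives $a(uv)\le a(u)a(v)$. Suppose that $a(u_0)<u_0^{-p_\kappa}$ for some $u_0>1$. Then $a(u)\le Cu^{-p}$ for some $p>p_\kappa$, so $Z$ has a bounded moment of order greater than $p_\kappa$. This contradicts the definition of $p_\kappa$. Hence $a(u)\ge u^{-p_\kappa}$. Lemma~\ref{lem:compare}(1) and Doob's inequality now give
\[
 \sup_t\E\Upsilon(\lambda Z_t)\ge\sup_{\nu,t}\E\Upsilon(\lambda Z^\nu_t)\ge\Upsilon(1)\,a(1/\lambda)\ge\Upsilon(1)\lambda^{p_\kappa}.\qedhere
\]
\end{proof}

\subsection{Bounded moments beyond the Hardy constant}
We now view the size-biased polymer from its spine. Let $B,B'$ be independent Brownian motions, independent of $W$, with $B_0=0$. Put $D=B'-B$. Define random kernels by
\[
 \cT_{s,t}\varphi(x)=E^{B'}\Bigl[e^{\sqrt\kappa\int_s^tW(dr,B'_r)-\kappa(t-s)/2+\kappa\int_s^tq(D_r)dr}\varphi(D_t)\Bigr],
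\]
where only $B'$ is averaged, and it starts from $B_s+x$ at time $s$. From now on $\E$ also averages over $B$. These kernels compose, and $\E\cT_{s,t}=S_{t-s}$. By spatial stationarity of $W$, kernels on disjoint intervals are independent, and their laws depend only on the lengths of the intervals. By (P4),
\begin{equation}\label{eq:spine}
 \E(\nu\cT_{0,t}\varphi)^\theta=\E\int M_t^{\delta_0}(dy)\Bigl(\int\varphi(x-y)M_t^\nu(dx)\Bigr)^\theta .
\end{equation}
In particular, $\E Z_t^{1+\theta}=\E(\cT_{0,t}1(0))^\theta$.

\begin{proposition}\label{prop:strict}
For each $\theta\in(2/d,1)$ there is $\kappa>b_*$ with $\sup_t\E Z_t^{1+\theta}<\infty$. Consequently, $b_*<\kappa_c$.
\end{proposition}

The proof uses coarse-graining and a quadratic test in the manner of \cite{GLT}. Our test has a fixed range $\ell$, much shorter than the block length $L$, so a law of large numbers suffices to analyze it.

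\begin{proof}
Write $b=b_*$, and take $R$ from Lemma~\ref{lem:ground} with $\kappa_1=b+1$. We shall choose $\varepsilon\in(0,1/2)$ small, then $\ell$ large, then $L$ large, and finally set $\kappa=b+1/L$. The constants $c,C$ do not depend on these choices.

\emph{Step 1: estimates at $b$.} In Steps 1 and 2, the semigroups $S$ and $U$ are taken at $b$, and $V=bq\one_{\Bb_R}$. We have $S_t\psi=\psi$ and
\[
 S_t=U_t+\int_0^tS_sVU_{t-s}\,ds=U_t+\int_0^tU_sVS_{t-s}\,ds .
\]
On $\Bb_R$,
\[
 U_r\psi\ge P_{2r}\psi=b\int_r^\infty P_{2s}(q\psi)\,ds\ge c(1+r)^{1-d/2}.
\]
Applying the first Duhamel formula to $\psi$ gives $\int_0^tS_sV\,ds\le Ct^{d/2-1}$ for $t\ge1$. Applying it to $1$ then bounds $S_t1$. Since $U_t\psi\to0$ by \eqref{eq:far}, the second formula gives $\psi=\int_0^\infty U_s(V\psi)ds$, and so $U_t\psi=\int_t^\infty U_s(V\psi)ds$. We conclude that
\begin{equation}\label{eq:crit}
 \|S_t1\|_\infty\le Ct^{d/2-1}\quad(t\ge1),\qquad\|U_t\psi\|_\infty\le Ct^{1-d/2}\quad(t>0).
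\end{equation}

\emph{Step 2: returns of the ground-state diffusion.} Let $P^\psi_x$ have density $e^{b\int_0^tq(D_s)ds}\psi(D_t)/\psi(x)$ with respect to $P_x^D$ up to each time $t$. Given the path, place Poisson marks at rate $V(D_s)$. For $x\in\Bb_R$ and $\ell\ge1$, \eqref{eq:crit} gives
\[
 P_x^\psi(\text{no mark in }(\ell,\ell+t])=\frac{S_\ell U_t\psi(x)}{\psi(x)}\le\min\{1,C(\ell/t)^{d/2-1}\}\le C(\ell/t)^{1/2}.
\]
Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first mark after $\sigma_j+\ell$. These times are finite and $D_{\sigma_j}\in\Bb_R$. For $L\ge\ell$, the mean of $(\sigma_{j+1}-\sigma_j)\wedge L$ is at most $C\sqrt{\ell L}$. Markov's inequality yields
\begin{equation}\label{eq:episodes}
 P_x^\psi(\sigma_n>L)\le Cn\sqrt{\ell/L}.
\end{equation}
Taking $\ell=1$ shows that, with probability at least $1/2$, there are at least $c\sqrt t$ marks before a large time $t$. Hence there is $t_0$ such that
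\begin{equation}\label{eq:occupation}
 E_x^\psi\int_0^tV(D_s)\,ds\ge c\sqrt t,\qquad t\ge t_0,\ x\in\Bb_R .
\end{equation}

For an interval $I$, define
\[
 k(t)=\bigl((1+|t|)^{-1/2}-(1+\ell)^{-1/2}\bigr)_+,\qquad
 \cA(I)=\iint_{I^2}k(t-s)V(D_s)V(D_t)\,ds\,dt .
\]
For large $\ell$ and $y\in\Bb_R$, integration by parts and \eqref{eq:occupation} give
\[
 E_y^\psi\int_0^{\ell/2}k(t)V(D_t)\,dt\ge c\int_{t_0}^{\ell/2}(1+t)^{-3/2}\sqrt t\,dt\ge c\log\ell.
\]
The Markov property and \eqref{eq:occupation} then give $E_x^\psi\cA([0,\ell])\ge c\sqrt\ell\log\ell$.

Take $n=\lceil\varepsilon\sqrt{L/\ell}\rceil$. The variables $\cA([\sigma_j,\sigma_j+\ell])$, $0\le j<n$, are bounded by $b^2\ell^2$. Given the past at $\sigma_j$, each has mean at least $c\sqrt\ell\log\ell$. On $\{\sigma_n\le L\}$ their sum is at most $\cA([0,L])$. We combine \eqref{eq:episodes} with Chebyshev's inequality for martingale differences. For a constant $c_1>0$ and all $L\ge L_0(\varepsilon,\ell)$, this gives
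\begin{equation}\label{eq:signal}
 \sup_{x\in\Bb_R}P_x^\psi\bigl(\cA([0,L])<2b\Theta\bigr)\le C\varepsilon,\qquad\Theta:=c_1\varepsilon\sqrt L\log\ell .
\end{equation}

\emph{Step 3: the test.} The process $\eta_t=\int_0^tW(ds,B_s)$ is a standard Brownian motion given $B$. On $I_i=[iL,(i+2)L]$, consider the double Wiener--It\^o integral
\[
 T_i=\iint_{I_i^2}k(t-s)\,d\eta_s\,d\eta_t.
\]
It is centered, with variance at most $8L\log(1+\ell)$. Choose $\ell$ so large that
\[
 8L\log(1+\ell)/\Theta^2\le\min\{\varepsilon/2,\varepsilon^{\theta/(1-\theta)}\};
\]
the left side does not depend on $L$. Put $g_i=\varepsilon$ if $T_i\ge\Theta$, and $g_i=1$ otherwise. Then $\E g_i^{-\theta/(1-\theta)}\le2$.

Fix $(B,B')$ and tilt the noise by $e^{\sqrt\kappa\int_0^tW(dr,B'_r)-\kappa t/2}$, with $t\ge(i+2)L$. On $I_i$ the process $\eta$ acquires the drift $y(s)=\sqrt\kappa\,q(D_s)\one_{I_i}(s)$. The mean of $T_i$ becomes $\Sigma=\ip y{k*y}\ge\cA(I_i)/b$, and its variance increases by at most $4\|k*y\|_2^2$. By P\'olya's criterion $k$ is positive definite, so $\|k*y\|_2^2\le\|k\|_1\Sigma$. If $\cA(I_i)\ge2b\Theta$, Chebyshev's inequality bounds the tilted probability of $\{T_i<\Theta\}$ by
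\[
 8L\log(1+\ell)/\Theta^2+8\|k\|_1/\Theta,
\]
which is at most $\varepsilon$ for large $L$. Thus, for any $s\in[iL,(i+1)L)$, the tilted mean of $g_i$ is at most
\begin{equation}\label{eq:chi}
 \chi_s:=2\varepsilon+\one\{\cA([s,s+L])<2b\Theta\}.
\end{equation}

\emph{Step 4: coarse-graining.} Let $t=NL$ with $N\ge2$ an integer, and let $B'_0=0$. Given $(B,B')$, place Poisson marks at rate $\kappa q\one_{\Bb_R}(D_s)$. Set $s_1=0$ and $i_1=0$. Given $i_j$, let $s_{j+1}$ be the first mark in $[(i_j+2)L,(N-1)L)$, and put $i_{j+1}=\lfloor s_{j+1}/L\rfloor$. Stop when there is no such mark. This produces a sequence $\mathbf i=(i_1,\dots,i_n)$. Write $\cT_{0,t}1(0)=\sum_{\mathbf i}Y_{\mathbf i}$ accordingly.

The intervals $I_{i_j}$ have disjoint interiors, so the variables $g_{i_j}$ are independent, both before and after the tilt. H\"older's inequality and \eqref{eq:chi} give
\[
 \E Y_{\mathbf i}^\theta\le2^{n-1}\Bigl(\E\Bigl[Y_{\mathbf i}\prod_{j<n}g_{i_j}\Bigr]\Bigr)^\theta
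 \le2^{n-1}\Bigl(E_0^D\Bigl[e^{\kappa\int_0^tq(D_s)ds}\one_{\mathbf i}\prod_{j<n}\chi_{s_j}\Bigr]\Bigr)^\theta,
\]
where $\one_{\mathbf i}$ indicates that the sequence produced is $\mathbf i$. On a stretch without marks, the weighted path evolves by $U^\kappa$. Apply the strong Markov property at $s_n,\dots,s_2$. The part after $s_n$ contributes at most $2e^{3\kappa L}$. The last expectation is therefore at most $2e^{3\kappa L}\prod_{j<n}w(i_{j+1}-i_j-2)$, where
\[
 w(i)=\sup_{x\in\Bb_R,\ L\le s\le2L}E_x^D\Bigl[e^{\kappa\int_0^sq(D_r)dr}\chi_0\int_{iL}^{(i+1)L}U^\kappa_r(\kappa q\one_{\Bb_R})(D_s)\,dr\Bigr].
\]

Since $\kappa=b+1/L$, replacing $\kappa$ by $b$ in the exponential costs a factor of at most $e^2$. By \eqref{eq:far}, the inner integral is at most $2\kappa G(q\one_{\Bb_R})\le C\psi$. Hence \eqref{eq:signal} gives
\[
 w(i)\le C\sup_{x\in\Bb_R}E_x^\psi\chi_0\le C\varepsilon.
\]
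For $i\ge1$, \eqref{eq:far} and \eqref{eq:crit} also give
\[
 w(i)\le CL^{d/2-1}\cdot L\,(iL)^{-d/2}=Ci^{-d/2}.
\]
Since $\theta d/2>1$, a small $\varepsilon$ ensures that $\sum_{i\ge0}w(i)^\theta\le1/4$. By subadditivity,
\[
 \E Z_{NL}^{1+\theta}\le\sum_{\mathbf i}\E Y_{\mathbf i}^\theta\le2e^{3\kappa L}\sum_{n\ge1}2^{1-n},
\]
uniformly in $N$. As $\E Z_t^{1+\theta}$ increases with $t$, the first assertion follows. Since $1+\theta>p_d$, we have $\kappa\le\kappa_c$.
\end{proof}

\subsection{Stability of moments of order greater than $1+2/d$}
Junk~\cite{J2} proved the lattice analogue of the next result through a local limit theorem. We use a finite-size criterion of the type introduced in \cite{DGLT}.

\begin{proposition}\label{prop:open}
Let $\theta\in(2/d,1)$. If $\sup_t\E Z_t^{1+\theta}<\infty$ at some $\kappa>0$, then the same holds at some $\kappa'>\kappa$.
\end{proposition}

\begin{proof}
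Take $R$ from Lemma~\ref{lem:ground} with $\kappa_1=\kappa+1$. Put $\gamma=\gamma_8$ and $\varphi_j=\int_j^{j+1}U_r^{\kappa_1}\one_{\Bb_R}\,dr$. By \eqref{eq:far}, $\varphi_j\le C(1+j)^{-d/2}$ and $\varphi_j$ vanishes at infinity. For kernels taken at a parameter $\kappa'\in[\kappa,\kappa_1]$, set
\[
 \Phi(t)=\E(\gamma\cT_{0,t}1)^\theta,\qquad\rho_L(\kappa')=\sum_{j\ge0}\E(\gamma\cT_{0,L}\varphi_j)^\theta .
\]

\emph{Step 1: a criterion.} Let $\cT^\circ$ be defined like $\cT$, with $q(D_r)$ replaced by $q\one_{\Bb_R^c}(D_r)$. Its mean is $U^{\kappa'}$. Put $V=\kappa'q\one_{\Bb_R}$. For $t\ge L$, Duhamel's formula gives
\[
 \gamma\cT_{0,t}1=\gamma\cT_{0,L}\cT^\circ_{L,t}1+\sum_{0\le j<t-L}\int_{L+j}^{(L+j+1)\wedge t}\gamma\cT_{0,L}\cT^\circ_{L,r}V\cT_{r,t}1\,dr .
\]
We take $\theta$th moments term by term, using conditional Jensen in each. Averaging the first term over $[L,t]$ bounds its contribution by $2\Phi(L)$.

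Average the $j$th term over $[L,(L+j+2)\wedge t]$. The kernel of $S$ satisfies $S_s(x,\cdot)\le C\gamma$ for $x\in\Bb_R$ and $1\le s\le2$. If $t\ge L+j+2$, the average is therefore at most
\[
 C(\gamma\cT_{0,L}\varphi_j)(\gamma\cT_{L+j+2,t}1),
\]
a product of independent factors. Otherwise it is at most $C\gamma\cT_{0,L}\varphi_j$. Since $\Phi(0)=1$, we obtain
\[
 \Phi(t)\le2\Phi(L)+C_0\rho_L(\kappa')\sup_{s\le t}\Phi(s),
\]
with $C_0$ independent of $L$ and $\kappa'$. The function $\Phi$ is locally bounded, so it is bounded if $C_0\rho_L(\kappa')<1$. Averaging over $[0,1]$ gives $\E Z_{t+1}^{1+\theta}\le C\Phi(t)$. The moment is then bounded at $\kappa'$.

\emph{Step 2: verification.} Splitting the noise as in (P3) and averaging over the added part gives $\rho_L(\kappa')\le e^{\theta(\kappa'-\kappa)L}\rho_L(\kappa)$. It thus suffices to prove that $\liminf_{L\to\infty}\rho_L(\kappa)=0$. We now work at $\kappa$.

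By Lemma~\ref{lem:compare}(1) and Doob's inequality, $\sup_tZ_t$ and $\sup_tZ_t^\gamma$ lie in $L^{1+\theta}$. Hence $\Xi=\sup_tZ_t\,(\sup_tZ^\gamma_t)^\theta$ is integrable. By \eqref{eq:spine},
\[
 \E(\gamma\cT_{0,L}\varphi_j)^\theta\le\E\Bigl[Z_L\Bigl(\sup_y\int\varphi_j(x-y)M_L^\gamma(dx)\Bigr)^\theta\Bigr].
\]
The integrand is at most $C(1+j)^{-\theta d/2}\,\Xi$, which is summable in $j$.

The convergent martingale $Z^\gamma$ has finite bracket, so $\int_0^\infty Q(M_t^\gamma)dt<\infty$ almost surely. It follows that $T^{-1}\int_0^T\E[Q(M_t^\gamma)\wedge1]\,dt\to0$. Thus $Q(M_L^\gamma)\to0$ in probability along some sequence $L\to\infty$. By \eqref{eq:Q} and the decay of $\varphi_j$, the supremum over $y$ tends to zero in probability along this sequence, for each $j$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bounds on $\kappa_c$ are Proposition~\ref{prop:bounds}, and the statements about $L_r$ are Proposition~\ref{prop:ext}. By Lemma~\ref{lem:ground}, $Gq(0)<\infty$ implies $b_*\ge1/Gq(0)>0$. The three cases are therefore exclusive and exhaustive. Case (2) follows from $\kappa_c\le\frac d2b_*$. In case (3) we have $d\ge3$, and Propositions~\ref{prop:weak} and~\ref{prop:return} apply.

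In case (1), Proposition~\ref{prop:strict} gives $\kappa_c>b_*$, and Theorem~\ref{thm:sharp} gives $\Lambda_{\kappa_c}(p_d)=0$. By Lemma~\ref{lem:tail}, the martingale $Z$ at $\kappa_c$ is bounded in $L^p$ for $1<p<p_d$. By (P3), the same is true for every $\kappa\le\kappa_c$. Hence $Z$ is uniformly integrable, and Proposition~\ref{prop:persist} gives persistence. For $\kappa>\kappa_c$, Theorem~\ref{thm:sharp}(c) shows that $Z_t\to0$, so $Z$ is not uniformly integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails}]
Let $Y=\mu(f)$ under $\pi_\kappa$, and write $p=p_\kappa\in(1,2)$. Propositions~\ref{prop:persist} and~\ref{prop:twosided} give $\E\Upsilon(\lambda Y)\asymp\lambda^p$ for small $\lambda$. Markov's inequality yields $\Pp(Y>u)\le Cu^{-p}$ for all $u>0$.

By this bound, the ranges $y\le\varepsilon$ and $y\ge1/\varepsilon$ contribute at most $C(\varepsilon^{2-p}+\varepsilon^{p-1})\lambda^p$ to \eqref{eq:layer}. The remaining range contributes at most $\varepsilon^{-1}\Pp(Y>\varepsilon/\lambda)$. Fixing $\varepsilon$ small, we obtain $\Pp(Y>u)\ge cu^{-p}$ for large $u$.

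The bound $p_\kappa\ge1+2\kappa_c/(d\kappa)$ is \eqref{eq:nelson} with $\kappa'=\kappa_c$ and $p=p_d$. Finally, suppose that $p_{\kappa_c}>p_d$. By Lemma~\ref{lem:tail}, some moment of order in $(p_d,2)$ is bounded at $\kappa_c$. By Proposition~\ref{prop:open}, it is also bounded at some $\kappa'>\kappa_c$. Then $\Lambda_{\kappa'}(p_d)=0$, contrary to \eqref{eq:kc}. Hence $p_{\kappa_c}=1+2/d$.
\end{proof}

\end{document}
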